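\documentclass[10pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Weakly monotonic automata]{The reset threshold of weakly monotonic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is weakly monotonic if its states can be linearly ordered so that each letter preserves or reverses the order. Since the work of Ananichev and Volkov in 2004, the known bounds on the largest reset threshold of such automata with $n$ states have been linear from below and quadratic from above. We show that the exact value is $2n-3$ for every $n\geq 2$. This is the case $\ell=2$ of our main result: for automata preserving the intervals of a tree with $n$ vertices and $\ell$ leaves, the largest reset threshold is $\ell n-\ell(\ell+1)/2$. We also determine the maximum length of shortest words of minimum rank in weakly monotonic automata, and prove the \v{C}ern\'y conjecture for automata preserving the intervals of a partial cube.
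\end{abstract}

\maketitle

Throughout, an \emph{automaton} is a triple $\A=\langle Q,\Sigma,\delta\rangle$, where $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, and $\delta:Q\times\Sigma\to Q$ is defined everywhere. We write $qw$ for the state reached from $q$ by reading a word $w$. For $X\subseteq Q$ we put $Xw=\{qw: q\in X\}$ and $Xw^{-1}=\{q: qw\in X\}$.

A word $w$ \emph{resets} $\A$ \emph{to} the state $q$ if $Qw=\{q\}$. An automaton having such a \emph{reset word} is \emph{synchronizing}, and the least length of a reset word is its \emph{reset threshold} $\rt(\A)$. Research on this quantity centres on the following statement.
\bigskip

\textbf{Conjecture} (\v{C}ern\'y, see \cite{Cer,Vol22}) \emph{Every synchronizing automaton $\A$ with $n$ states satisfies $\rt(\A)\leq (n-1)^2$.}
\bigskip

The conjecture is open \cite{Szy}, and much of the work around it seeks the largest reset threshold within a given class of automata. Volkov maintains a list of such results \cite{Vol25}. We recall those closest to our subject.

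In 1977, Rystsov found the exact value $n(n-1)/2$ for automata with a \emph{zero}, that is, a state fixed by all letters (see \cite[Theorem~6.1]{Rys}). In 1990, Eppstein \cite{Epp} found the exact value $(n-1)^2$ for automata preserving a cyclic order of the states. In 2004, Ananichev and Volkov \cite{AV1} found the exact value $n-1$ for \emph{monotonic} automata, which preserve a linear order. In 2013, Grech and Kisielewicz \cite{GK} brought cyclic and linear orders into a common framework by means of intervals in directed graphs.

In a second paper of 2004, Ananichev and Volkov \cite{AV} allowed the letters to reverse the order. For cyclic orders they showed that the answer remains $(n-1)^2$. For linear orders one obtains the \emph{weakly monotonic} automata, in which every letter acts as a non-decreasing or a non-increasing map. (The same name is given to a different class in \cite{Vol09}.) Here they obtained the upper bound $n(n-1)/2$, improved it to $2n-3$ when some letter is an order-reversing bijection, and gave examples with reset threshold $2n-3$ for $n\equiv 3\pmod 4$. These are still the bounds recorded in \cite[item~B5]{Vol25}, so it has remained undecided whether the growth is linear or quadratic.

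We close this gap: the exact value is $2n-3$ for all $n\geq 2$. The quadratic bound comes from counting all the intervals of the order. We observe that if the automaton can be reset to an end of the order, then only initial and final segments need to be counted, and that the general case reduces to this one inside the convex hull of the states to which it can be reset. The argument applies to any tree in place of a path and gives an exact formula (Theorem~\ref{main}), whose two extreme cases are $2n-3$ and Rystsov's $n(n-1)/2$. In the last section we also treat words of minimum rank and graphs more general than trees.

\section{Preliminaries}

A set $K\subseteq Q$ is \emph{invariant} if $Ka\subseteq K$ for every letter $a$. In that case $\A$ restricts to an automaton on $K$. For a synchronizing automaton $\A$ we denote by $R(\A)$ the set of states to which $\A$ can be reset. This set is invariant and is reachable from every state. It equals $Q$ if $\A$ is \emph{strongly connected}, that is, if every state is reachable from every other.

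We need two known counting arguments, and we include their short proofs. The first goes back to Eppstein \cite{Epp} and was used in \cite{AV}. It is a version for preimages of the lemma on \v{C}ern\'y families of Grech and Kisielewicz \cite[Lemma~3.1]{GK}. Call a family $\mathcal F$ of nonempty proper subsets of $Q$ \emph{closed} if $Xa^{-1}\in\mathcal F\cup\{\emptyset,Q\}$ for all $X\in\mathcal F$ and $a\in\Sigma$.

\begin{Lemma}\label{family}
Let $\mathcal F$ be a closed family, let $X\in\mathcal F$, and suppose that $a_1\cdots a_t$ is a shortest word mapping $Q$ into $X$. Then the sets
$$X_i=X(a_{i+1}\cdots a_t)^{-1},\qquad 1\leq i\leq t,$$
are pairwise distinct members of $\mathcal F$. In particular, $t\leq|\mathcal F|$.
\end{Lemma}

\begin{proof}
The set $X_i$ contains $Qa_1\cdots a_i$, so it is nonempty, and it differs from $Q$ by the minimality of $t$. Since $X_t=X$ and $X_{i}=X_{i+1}a_{i+1}^{-1}$, all these sets belong to $\mathcal F$. If $X_i=X_j$ with $i<j$, then the shorter word $a_1\cdots a_ia_{j+1}\cdots a_t$ maps $Q$ into $X$, which is impossible.
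\end{proof}

The second is Rystsov's argument for automata with a zero \cite{Rys}.

\begin{Lemma}\label{greedy}
Let $K$ be an invariant set reachable from every state, and let $s=|Q\setminus K|$. If $Y\subseteq Q$ has $j$ elements outside $K$, then some word of length at most $\sum_{i=1}^{j}(s+1-i)$ maps $Y$ into $K$.
\end{Lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Take a shortest word $u$ sending some state of $Y\setminus K$ into $K$. The states visited before $K$ is entered are distinct, and only the first of them lies in $Y$. Hence $|u|\leq s+1-j$. The set $Yu$ has fewer than $j$ elements outside $K$, and the induction hypothesis applies to it.
\end{proof}

\section{Intervals in graphs}

Let $G$ be a connected undirected graph on the vertex set $Q$. The \emph{interval} $[p,r]$ consists of the vertices lying on shortest paths between $p$ and $r$. A set $C\subseteq Q$, possibly empty, is \emph{convex} if $[p,r]\subseteq C$ for all $p,r\in C$. The least convex set containing $X$ is denoted by $\conv X$. A \emph{halfspace} is a nonempty proper subset of $Q$ which is convex and has a convex complement.

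An automaton $\A=\langle Q,\Sigma,\delta\rangle$ \emph{preserves the intervals} of $G$ if
$$[p,r]a\subseteq[pa,ra]\qquad\text{for all } p,r\in Q \text{ and } a\in\Sigma.$$
The same inclusion then holds for all words. The graph $G$ need not resemble the transition graph of $\A$, and a letter may send adjacent vertices of $G$ far apart.

\begin{Lemma}\label{convex}
Suppose that $\A$ preserves the intervals of $G$. Then the following hold.
\begin{itemize}
\item[(i)] The halfspaces of $G$ form a closed family.
\item[(ii)] If a word maps $X$ into a convex set $C$, then it maps $\conv X$ into $C$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $C$ be convex and $p,r\in Cw^{-1}$. Then $[p,r]w\subseteq[pw,rw]\subseteq C$, so $Cw^{-1}$ is convex. This gives (ii). It also gives (i), since taking preimages commutes with taking complements.
\end{proof}

In a tree, the nonempty convex sets are the vertex sets of subtrees. We record the consequences that we shall use.

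\begin{Lemma}\label{tree}
Let $T$ be a tree on $Q$ with $n\geq2$ vertices.
\begin{itemize}
\item[(i)] $T$ has $2(n-1)$ halfspaces, namely the two sides of each edge. A singleton $\{q\}$ is a halfspace if and only if $q$ is a leaf.
\item[(ii)] If $Y$ is the set of leaves of $T$, then $\conv Y=Q$.
\item[(iii)] If $q\in\conv X$ has at most one neighbour in $\conv X$, then $q\in X$.
\end{itemize}
\end{Lemma}

\begin{proof}
Deleting an edge splits $T$ into two subtrees, and any two subtrees partitioning $Q$ are joined by exactly one edge. This proves (i). Every vertex lies on a path between two leaves, which is (ii). In (iii), the set $(\conv X)\setminus\{q\}$ is convex, so it cannot contain $X$.
\end{proof}

For paths we recover the class of Ananichev and Volkov.

\begin{Lemma}\label{path}
An automaton on $\{1,\ldots,n\}$ preserves the intervals of the path $1,2,\ldots,n$ if and only if every letter is non-decreasing or non-increasing.
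\end{Lemma}

\begin{proof}
Maps of either kind preserve intervals. Conversely, let $a$ preserve intervals, and assume that $1a\leq na$. If $p\leq q$, then $qa\in[1a,na]$ gives $1a\leq qa$, and then $pa\in[1a,qa]$ gives $pa\leq qa$. The case $1a\geq na$ is symmetric.
\end{proof}

\section{Main result}

We first deal with automata that can be reset to a leaf. For them the bound is linear, whatever the shape of the tree.

\begin{Prop}\label{leaf}
Suppose that $\A$ preserves the intervals of a tree with $n\geq 2$ vertices and $\ell$ leaves. If $\A$ can be reset to a leaf, then $\rt(\A)\leq 2n-1-\ell\leq 2n-3$.
\end{Prop}

\begin{proof}
Among all words resetting $\A$ to a leaf, choose a shortest one, $a_1\cdots a_t$, and let $q$ be its leaf. Apply Lemma~\ref{family} to the family of halfspaces and to $X=\{q\}$. The sets $X_1,\ldots,X_{t-1}$ are distinct halfspaces. None of them is a singleton: if $X_i=\{p\}$ with $i<t$, then $p$ is a leaf, and the shorter word $a_1\cdots a_i$ resets $\A$ to $p$. By Lemma~\ref{tree}(i), $t-1\leq 2(n-1)-\ell$.
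\end{proof}

To state the general result, put
$$f(n,\ell)=\sum_{i=1}^{\ell}(n-i)=\ell n-\frac{\ell(\ell+1)}{2}.$$
Thus $f(n,2)=2n-3$ and $f(n,n-1)=n(n-1)/2$.

\begin{Theorem}\label{main}
If a synchronizing automaton $\A$ preserves the intervals of a tree $T$ with $n\geq2$ vertices and $\ell$ leaves, then $\rt(\A)\leq f(n,\ell)$. Whenever $2\leq\ell\leq n-1$, there are such a tree and such an automaton for which equality holds.
\end{Theorem}

\begin{proof}
Write $R=R(\A)$. If $R$ contains a leaf of $T$, then Proposition~\ref{leaf} gives $\rt(\A)\leq f(n,2)\leq f(n,\ell)$. So assume that it contains none. Let $K=\conv R$ and $m=|K|$. By Lemma~\ref{tree}(iii), all $\ell$ leaves of $T$ lie outside $K$. Every letter maps $R$ into $R$, so $K$ is invariant by Lemma~\ref{convex}(ii). It is also reachable from every state. By Lemma~\ref{greedy}, some word $u$ with
$$|u|\leq\sum_{i=1}^{\ell}(n-m+1-i)=f(n,\ell)-\ell(m-1)$$
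maps all the leaves of $T$ into $K$. Lemmas~\ref{tree}(ii) and~\ref{convex}(ii) now give $Qu\subseteq K$.

If $m=1$, then $u$ is a reset word. Let $m\geq2$. The restriction of $\A$ to $K$ preserves the intervals of the subtree on $K$. By Lemma~\ref{tree}(iii), the leaves of this subtree belong to $R$, so the restriction can be reset to a leaf. Proposition~\ref{leaf} provides a word $v$ with $|Kv|=1$ and $|v|\leq 2m-3$. Then $uv$ resets $\A$, and since $\ell\geq2$,
$$|uv|\leq f(n,\ell)-2(m-1)+2m-3<f(n,\ell).$$
This proves the upper bound.
\smallskip

For the lower bound we lengthen one transition of Rystsov's extremal automaton \cite{Rys}, which is the case $\ell=n-1$ of the following construction. Let $h=n-\ell\geq1$. The tree has a centre $0$ and $\ell$ legs. For $i<\ell$, the $i$th leg is a single vertex $p_i$. The last leg is a path $q_1,\ldots,q_h$, where $q_1$ is adjacent to $0$. We write $q_0=0$ and $p_\ell=q_h$, so that the leaves are $p_1,\ldots,p_\ell$. There are $\ell$ letters, each fixing all the states not mentioned in its description:
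\begin{itemize}
\item $a$ sends $q_j$ to $q_{j-1}$, for $1\leq j\leq h$;
\item $b_i$, for $1\leq i\leq \ell-2$, exchanges $p_i$ and $p_{i+1}$;
\item $b_{\ell-1}$ sends $p_{\ell-1}$ to $p_\ell$, and sends each of $q_1,\ldots,q_h$ to $p_{\ell-1}$.
\end{itemize}
Each letter fixes $0$ and maps every path $[0,p_i]$ monotonically into a path $[0,p_j]$, with different $i$ going to different $j$. Hence the automaton preserves the intervals of the tree. The state $0$ is reachable from every state, so the automaton is synchronizing by Lemma~\ref{greedy}.

Let $w$ be a reset word. It necessarily resets to $0$. Place a token on each leaf and follow the tokens as $w$ is read. Each token also has a \emph{position} in $\{1,\ldots,\ell\}$. Initially this is the index of its leaf; the letter $b_i$ exchanges the positions $i$ and $i+1$, and $a$ changes no position. Thus the positions are always distinct, and a token that has not reached $0$ lies on the leg given by its position. A token can enter $0$ only under $a$ and in position $\ell$.
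\bigskip

\noindent\emph{Claim 1. The letter $a$ occurs in $w$ at least $\ell h$ times.}
\bigskip

For each token, consider the uninterrupted period in position $\ell$ during which it enters $0$. At the start of this period the token is at $q_h$, and within the period only $a$ moves it, one step at a time. So the period contains at least $h$ occurrences of $a$. The periods of different tokens are disjoint.
\bigskip

\noindent\emph{Claim 2. The letters $b_i$ occur in $w$ at least $\ell(\ell-1)/2$ times in total.}
\bigskip

Suppose that a token $x$ enters $0$ before a token $y$. When $x$ enters $0$, its position is greater than that of $y$, and when $y$ enters $0$, the opposite holds. So some letter exchanges the positions of $x$ and $y$. This applies to every pair of tokens, while one occurrence of a letter $b_i$ exchanges just one pair.
\bigskip

The two claims give $|w|\geq\ell(n-\ell)+\ell(\ell-1)/2=f(n,\ell)$.
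\end{proof}

\section{Corollaries and applications}

We return to the problem of Ananichev and Volkov. The extremal automata above have a zero, but for paths the bound is also attained by strongly connected ones.

\begin{Cor}\label{weak}
For every $n\geq2$, the largest reset threshold of a synchronizing weakly monotonic automaton with $n$ states is $2n-3$. It is attained by a strongly connected automaton with two letters.
\end{Cor}

\begin{proof}
The upper bound follows from Lemma~\ref{path} and Theorem~\ref{main}. On $\{1,\ldots,n\}$ define two non-increasing letters by $qa=\max(n-q,1)$ and $qc=n+1-q$. Since $qac=\min(q+1,n)$ and $nc=1$, this automaton is synchronizing and strongly connected.

The size of a set drops only when $a$ is applied and the set contains both $n-1$ and $n$, and then it drops by one. As $n\notin Qa$, such an occurrence of $a$ is either the first letter of the word or directly follows $c$. A reset word therefore contains at least $n-1$ letters $a$ and at least $n-2$ letters $c$.
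\end{proof}

The corollary extends to automata that are not synchronizing. The \emph{rank} of a word $w$ is $|Qw|$, and the rank of an automaton is the least rank of a word. A monotonic automaton of rank $r$ has a word of rank $r$ and length at most $n-r$ \cite{AV1}. Allowing reversals doubles this bound, up to one letter.

\begin{Theorem}\label{rank}
Let $1\leq r<n$. Every weakly monotonic automaton with $n$ states and rank $r$ has a word of rank $r$ and length at most $2(n-r)-1$. This bound is attained for all such $n$ and $r$.
\end{Theorem}

\begin{proof}
By Corollary~\ref{weak} we may assume that $r\geq2$. Then no word acts as a constant, so each word has a well-defined \emph{sign}: positive if it is non-decreasing, and negative if it is non-increasing.

For a word $z$ of rank $r$ write $Qz=\{z_1<\cdots<z_r\}$. Let $C_i$ be the least interval containing the states $z_i$ for all such $z$. For any word $w$, the word $zw$ has rank $r$, so $w$ is injective on $Qz$. Hence $C_iw\subseteq C_i$ if $w$ is positive, and $C_iw\subseteq C_{r+1-i}$ if $w$ is negative. If $w$ is positive and has rank $r$, then $Qzw=Qw$, so $C_iw=\{w_i\}$. Since $zz$ is positive and has the same image as $z$, it follows that $C_1<\cdots<C_r$, and that
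\begin{itemize}
\item[($*$)] for either endpoint of $C_i$, some positive word maps all of $C_i$ to it.
\end{itemize}

Take two disjoint copies $Q^+$ and $Q^-$ of $Q$, the second with the order reversed. Let each letter act on their elements as it does on $Q$, staying in the same copy if it is positive and passing to the other copy if it is negative. All letters now act as non-decreasing maps from a copy to a copy. Call $C_i\subseteq Q^+$ and $C_{r+1-i}\subseteq Q^-$ the $i$th \emph{cores}. Their union $D_i$ is invariant. For $0<i<r$, let $E_i$ consist of the elements of both copies lying between the $i$th core and the next one. Let $E_0$ and $E_r$ consist of the elements below the first core and above the last core, respectively. With $D_0=D_{r+1}=\emptyset$, every word maps $E_i$ into $D_i\cup E_i\cup D_{i+1}$, and a word of rank $r$ maps it into $D_i\cup D_{i+1}$.

Let $U_i$ be the set of elements of $E_i$ from which $D_i$ is reachable, and let $V_i=E_i\setminus U_i$. Then $V_i\cup D_{i+1}$ is invariant, and $D_{i+1}$ is reachable from every element of $V_i$. Let $W_i$ be obtained from $D_i$ by deleting the greatest element of each of its two cores. Together, the sets $U_i$, $V_i$ and $W_i$ have $2n-2r$ elements.

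Start with $Y$ equal to one whole copy. Perform the following moves, each time replacing $Y$ by its image.
\begin{itemize}
\item[(1)] For $i=0,\ldots,r$ in turn, do the following. If $Y$ meets $U_i$, apply a shortest word sending the greatest element of $Y\cap U_i$ into $D_i$. After that, if $Y$ meets $V_i$, apply a shortest word sending the least element of $Y\cap V_i$ into $D_{i+1}$.
\item[(2)] For $i=1,\ldots,r$ in turn, if $Y$ meets $W_i$, apply a shortest word sending the least element of $Y\cap W_i$ into $D_i\setminus W_i$. Such a word exists by ($*$).
\end{itemize}
In (1), the first word also sends all the smaller elements of $Y\cap E_i$ into $D_i$, while the greater ones stay in $V_i\cup D_{i+1}$. The second word sends all that remains in $E_i$ into $D_{i+1}$. From then on $Y$ is disjoint from $E_i$. In (2), the $i$th move leaves at most one element in $Y\cap D_i$. So the product of all the words has rank $r$.

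In the move for a set $Z\in\{U_i,V_i,W_i\}$, the chosen element visits distinct elements of $Z$ until the last step. The word therefore has length at most $|Z|$, and the total length is at most $2(n-r)$. To save one letter, consider the first nonempty set $Z$ in the order of the moves, and recall that we may start with either copy. If one copy is disjoint from $Z$, we start with it and skip this move. Otherwise each copy offers one starting element for the move, and we choose one that is nearest to the target set. Its shortest route avoids the other starting element, and so has length at most $|Z|-1$.

For the lower bound, let $g=n-r$ and $s=\lfloor r/2\rfloor+1$. On $\{1,\ldots,n\}$ put $qc=n+1-q$, and let $qa=(q+1)c$ for $s\leq q<s+g$ and $qa=qc$ otherwise. Both letters are non-increasing, and $(ac)^g$ has rank $r$. No word has smaller rank. Indeed, for even $r$ both letters permute the $r$ states outside $[s,s+g-1]$, and for odd $r$ they permute the $r-1$ states outside the invariant set $[s,s+g]$. The only pair merged by $a$ is $\{s+g-1,s+g\}$. One of these two states is $n+1-s$, which is not in $Qa$. As in Corollary~\ref{weak}, a word of rank $r$ has length at least $2g-1$.
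\end{proof}

Next we consider strongly connected automata on arbitrary trees. An automaton is \emph{without involutions} if $qw^2=q$ always implies $qw=q$. Every aperiodic automaton has this property. No strongly connected automaton without involutions is known whose reset threshold exceeds $n-1$ \cite[items A8 and B2]{Vol25}. We do not settle whether one exists, but none can preserve the intervals of a tree.

\begin{Cor}
Let $\A$ be a strongly connected synchronizing automaton preserving the intervals of a tree with $n\geq2$ vertices and $\ell$ leaves. Then $\rt(\A)\leq2n-1-\ell$. If $\A$ is without involutions, then $\rt(\A)\leq n-1$.
\end{Cor}

\begin{proof}
Since $R(\A)=Q$, the first bound is Proposition~\ref{leaf}. Let $X_1,\ldots,X_t$ be the halfspaces from its proof. Suppose that $X_i=Q\setminus X_j$ for some $i<j$. Then $v=a_{i+1}\cdots a_j$ maps $X_j$ into its complement, and the complement into $X_j$. So a cycle of $v$ has even length $2d$, and any state $q$ on it satisfies $qv^{2d}=q\neq qv^d$. Hence, in an automaton without involutions, $X_1,\ldots,X_t$ are sides of $t$ different edges, and $t\leq n-1$.
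\end{proof}

Finally, halfspaces are useful beyond trees. For an edge $xy$ of a connected graph, let $H_{xy}$ be the set of vertices closer to $x$ than to $y$. By a theorem of Djokovi\'c \cite{Djo}, a connected graph embeds isometrically in a hypercube if and only if it is bipartite and all the sets $H_{xy}$ are convex. Such graphs are called \emph{partial cubes}. They include trees, grids and all median graphs.

\begin{Theorem}\label{cube}
Let $\A$ be a synchronizing automaton with $n$ states preserving the intervals of a partial cube $G$. Then $\rt(\A)\leq n(n-1)/2$, and so $\A$ satisfies the \v{C}ern\'y conjecture. If $\A$ is strongly connected, then $\rt(\A)\leq 2(n-1)\lfloor\log_2n\rfloor$.
\end{Theorem}

\begin{proof}
As $G$ is bipartite, $H_{xy}$ and $H_{yx}$ are complementary halfspaces. Any two distinct vertices $p,r$ are separated by a halfspace, namely $H_{py}$, where $y$ follows $p$ on a shortest path to $r$.

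Let $H$ be any halfspace, and let $xy$ be an edge with $x\in H$ and $y\notin H$. If some $z\in H$ were closer to $y$ than to $x$, we would have $y\in[z,x]\subseteq H$. Thus $H\subseteq H_{xy}$, and likewise $Q\setminus H\subseteq H_{yx}$, so that $H=H_{xy}$. The edge $xy$ can be chosen in a fixed spanning tree. Therefore the number $k$ of pairs of complementary halfspaces is at most $n-1$.

These $k$ pairs, together with $\{\emptyset,Q\}$, are the states of an automaton $\mathcal B$ in which each letter acts by taking preimages. It is well defined by Lemma~\ref{convex}(i), and $\{\emptyset,Q\}$ is its zero. Since halfspaces separate vertices, a word resets $\A$ if and only if its mirror image sends every state of $\mathcal B$ to the zero. Lemma~\ref{greedy}, applied to $\mathcal B$, gives $\rt(\A)\leq k(k+1)/2\leq n(n-1)/2$.

Now let $\A$ be strongly connected, and let $w$ be a word with $|Qw|\geq2$. Choose a halfspace $H$ with $0<|H\cap Qw|\leq|Qw|/2$. Then $Hw^{-1}$ is a halfspace, and some word maps $Q$ into it, because $R(\A)=Q$. By Lemma~\ref{family} there is such a word $u$ with $|u|\leq2k$. We have $Quw\subseteq H\cap Qw$, so the rank of $uw$ is at most half the rank of $w$. Starting from the empty word, we reach a reset word in at most $\lfloor\log_2n\rfloor$ such steps.
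\end{proof}

The first bound is attained on stars, by Theorem~\ref{main}. As an application, take for $G$ the covering graph of a finite distributive lattice. It is a partial cube in which $[p,r]=\{q: p\wedge r\leq q\leq p\vee r\}$. So Theorem~\ref{cube} covers every synchronizing automaton on such a lattice in which each letter either preserves the two operations or interchanges them. When the lattice is a chain, these are precisely the synchronizing weakly monotonic automata.

\begin{thebibliography}{99}

\bibitem{AV} D.~S. Ananichev and M.~V. Volkov, Some results on \v{C}ern\'y type problems for transformation semigroups, in: \emph{Semigroups and Languages}, World Scientific, 2004, 23--42.

\bibitem{AV1} D.~S. Ananichev and M.~V. Volkov, Synchronizing monotonic automata, \emph{Theoret. Comput. Sci.} 327 (2004), 225--239.

\bibitem{Cer} J. \v{C}ern\'y, Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi, \emph{Mat.-Fyz. \v{C}asopis Sloven. Akad. Vied} 14 (1964), 208--216.

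\bibitem{Djo} D.~\v{Z}. Djokovi\'c, Distance-preserving subgraphs of hypercubes, \emph{J. Combin. Theory Ser. B} 14 (1973), 263--267.

\bibitem{Epp} D. Eppstein, Reset sequences for monotonic automata, \emph{SIAM J. Comput.} 19 (1990), 500--510.

\bibitem{GK} M. Grech and A. Kisielewicz, The \v{C}ern\'y conjecture for automata respecting intervals of a directed graph, \emph{Discrete Math. Theor. Comput. Sci.} 15(3) (2013), 61--72; arXiv:1207.2556.

\bibitem{Rys} I. Rystsov, Reset words for commutative and solvable automata, \emph{Theoret. Comput. Sci.} 172 (1997), 273--279.

\bibitem{Szy} M. Szyku{\l}a, Synchronizing automata: open problems, \emph{EPTCS} 451 (2026), 33--47; arXiv:2608.24245.

\bibitem{Vol09} M.~V. Volkov, Synchronizing automata preserving a chain of partial orders, \emph{Theoret. Comput. Sci.} 410 (2009), 3513--3519.

\bibitem{Vol22} M.~V. Volkov, Synchronization of finite automata, \emph{Russian Math. Surveys} 77 (2022), 819--891.

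\bibitem{Vol25} M.~V. Volkov, List of results on the \v{C}ern\'y conjecture and reset thresholds for synchronizing automata, arXiv:2508.15655.

\end{thebibliography}

\end{document}
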